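\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\core}{Core}

\begin{document}
\title[Fekete's lemma without cancellation]{The left-amenable semigroups on which Fekete's lemma holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all left-amenable semigroups on which every subadditive right-subinvariant set function that is bounded on singletons has the same limiting average along all left-F\o lner nets. They are exactly those satisfying an asymptotic form of the cancellation laws. This answers a question of T.~Ceccherini-Silberstein, M.~Coornaert and F.~Krieger, who treated the cancellative case. We also solve the corresponding problem for strong F\o lner nets. For countable semigroups, our condition is necessary even for topological entropy to be independent of the F\o lner net.
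\end{abstract}

\maketitle

% SECTION 1
\section{Introduction}

By Fekete's lemma \cite{fekete}, the averages $u_n/n$ of a non-negative subadditive sequence converge. Its counterpart for amenable groups, usually named after Ornstein and Weiss, underlies the definition of entropy and mean dimension. In this paper we find out exactly which left-amenable semigroups admit such a lemma. We begin with the terminology.

Let $S$ be a semigroup. For $s\in S$, write $L_s\colon S\to S$ for the map $x\mapsto sx$. The semigroup $S$ is \emph{left-amenable} if some finitely additive probability measure $\mu$, defined on all subsets of $S$, satisfies $\mu(L_s^{-1}(A))=\mu(A)$ for all $s\in S$ and $A\subset S$. A net $(F_i)_{i\in I}$ of non-empty finite subsets of $S$ is a \emph{left-F\o lner net} if
\[
\lim_i \frac{|sF_i\setminus F_i|}{|F_i|}=0\quad\text{for all } s\in S.
\]
It is \emph{strong} if moreover $|F_i\setminus sF_i|/|F_i|\to0$ for all $s\in S$. The two notions are related by the identity
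\begin{equation}\label{e:identity}
|F\setminus sF|=|sF\setminus F|+|F|-|sF|,
\end{equation}
and they agree when $S$ is left-cancellative. Frey \cite{frey} proved that left-amenable semigroups have left-F\o lner nets (see also \cite[Theorem 3.5]{namioka}). The existence of a strong one is the \emph{strong F\o lner condition} (SFC). Argabright and Wilde \cite{AW} showed that (SFC) implies left-amenability and holds in all commutative semigroups. Klawe \cite{klawe} constructed left-amenable semigroups that are right-cancellative but not left-cancellative, and showed that they do not satisfy (SFC).

Let $\PP_{fin}(S)$ be the set of finite subsets of $S$. We call a map $h\colon\PP_{fin}(S)\to\R$ \emph{admissible} if there is a constant $M$ such that, for all $A,B\in\PP_{fin}(S)$ and $s\in S$,
\begin{enumerate}[\rm (H1)]
\item $h(A\cup B)\le h(A)+h(B)$;
\item $h(As)\le h(A)$;
\item $h(\{s\})\le M$.
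\end{enumerate}
If (H2) is always an equality, $h$ is \emph{right-invariant}. We say that a left-amenable semigroup has the \emph{Fekete property} if, for each admissible $h$, there is a real number $\lambda$ such that $h(F_i)/|F_i|\to\lambda$ along every left-F\o lner net.

Ceccherini-Silberstein, Coornaert and Krieger \cite[Theorem 1.1]{CCK} proved that cancellative left-amenable semigroups have the Fekete property. They left open how far this persists without cancellation. The answer involves the following two conditions on $S$:
\begin{enumerate}
\item[(AC)] for all $s\in S$ and $\eps>0$, there is a finite set $K\subset S$ such that
\[
|A|-|sAt|\le\eps\,|A\cup KA|\quad\text{for all $A\in\PP_{fin}(S)$ and $t\in S$};
\]
\item[(U)] there is a finite set $K\subset S$ such that, whenever $x,y,t\in S$ satisfy $xt=yt$, one has $kx=ky$ for some $k\in K$.
\end{enumerate}
Cancellativity means that the left-hand side in (AC) always vanishes, so we call a semigroup satisfying (AC) \emph{asymptotically cancellative}. Our main result, in which $S$ may have any cardinality, is the following.

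\begin{theorem}\label{t:main}
For a left-amenable semigroup $S$, the following conditions are equivalent:
\begin{enumerate}[\rm (a)]
\item $S$ has the Fekete property;
\item $S$ is asymptotically cancellative;
\item $S$ satisfies {\rm (U)} and all its left-F\o lner nets are strong.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:one-sided}
A left-amenable semigroup that is left-cancellative or right-cancellative has the Fekete property if and only if it is cancellative.
\end{corollary}

The Fekete property can nevertheless hold when both cancellation laws fail. Consider the commutative monoid $P=\{1,b,a,a^2,a^3,\dots\}$ in which $ab=b^2=a^2$, and let $S=G\times P$ with $G$ an amenable group. Every map $x\mapsto sxt$ is injective outside $G\times\{b\}$. For $K=\{(1,a^j):1\le j\le n\}$, this gives
\[
|A|-|sAt|\le|A\cap(G\times\{b\})|\le |KA|/n,
\]
so $S$ satisfies (AC).

Our second result applies to every semigroup with (SFC), whether or not it has the Fekete property. It attaches a canonical limit to each admissible map and identifies the nets along which these limits are attained.

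\begin{theorem}\label{t:sfc}
Let $S$ be a semigroup satisfying {\rm (SFC)}. One can assign a real number $\lambda(h)\ge0$ to each admissible map $h$ so that the following hold.
\begin{enumerate}[\rm (i)]
\item Along every strong left-F\o lner net, $\limsup_i h(F_i)/|F_i|\le\lambda(h)$.
\item A left-F\o lner net satisfies $h(F_i)/|F_i|\to\lambda(h)$ for all admissible $h$ if and only if
\begin{equation}\label{e:good}
\lim_i\ \min_{t\in S}\frac{|F_it|}{|F_i|}=1.
\end{equation}
Such nets exist, and they are strong.
\item All strong left-F\o lner nets satisfy \eqref{e:good} if and only if $S$ satisfies {\rm (U)}.
\end{enumerate}
\end{theorem}

Some authors reserve the name F\o lner net for the strong ones (see e.g.\ \cite{GHS}). With that convention, Theorem \ref{t:sfc} says that Fekete's lemma is equivalent to the purely algebraic condition (U).

\begin{corollary}\label{c:comm}
If $S$ is a finitely generated commutative semigroup and $h$ is admissible, then $h(F_i)/|F_i|\to\lambda(h)$ along every strong left-F\o lner net.
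\end{corollary}

The constant map $h=1$ shows that both restrictions are needed. In $(\N,\max)$, the sequences $\{n\}$ and $\{n,\dots,2n\}$ are strong left-F\o lner sequences and give the limits $1$ and $0$. In the multiplicative monoid $\{0,1\}$, the constant sequences $\{0\}$ and $\{0,1\}$ are left-F\o lner sequences and give the limits $1$ and $1/2$.

For amenable groups, the Fekete property is due to Lindenstrauss and Weiss \cite{LW} when $h$ is non-decreasing, and to Gromov \cite{gromov} in general. Both proofs go back to the quasi-tilings of Ornstein and Weiss \cite{OW}. The later applications and variants known to us concern cancellative semigroups, as in \cite{DFG}, or groups, as in \cite{CV, QLZ}. Our convergence proof adapts the filling method of \cite{OW, gromov, CCK}, but does not assume the cancellative case. The passage to the right-cancellative quotient of $S$ is classical \cite{AW, klawe}, and Glasscock, Hindman and Strauss \cite{GHS} recently used such quotients to compare densities under (SFC). The main new step is to show that the Fekete property fails in \emph{every} left-amenable semigroup without (SFC).

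Section \ref{s:reduced} treats the right-cancellative quotient and reformulates (AC). Section \ref{s:fillings} contains a filling theorem valid under (SFC). In Section \ref{s:oscillation}, we construct admissible maps with oscillating averages. The results stated above are proved in Section \ref{s:proofs}. In Section \ref{s:dynamics}, we show that a countable left-amenable semigroup satisfies (AC) exactly when the topological entropy of its actions is independent of the left-F\o lner net.

% SECTION 2
\section{Reduced sets and asymptotic cancellation}\label{s:reduced}

Let $K$ be a finite subset of a semigroup and let $\eps>0$. A non-empty finite set $A$ is \emph{$(K,\eps)$-invariant} if $|kA\setminus A|\le\eps|A|$ for all $k\in K$. Choosing one such set for each pair $(K,\eps)$ produces a left-F\o lner net. A finite disjoint union of $(K,\eps)$-invariant sets is $(K,\eps)$-invariant. Since $kAt\setminus At\subset(kA\setminus A)t$, we also have
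\begin{equation}\label{e:translate}
|kAt\setminus At|\le|kA\setminus A|.
\end{equation}

Suppose that $S$ is left-amenable, with invariant measure $\mu$. If $R$ is a right ideal and $r\in R$, then $\mu(R)=\mu(L_r^{-1}(R))=1$. Hence any finitely many right ideals have a common element.

Write $x\approx y$ if $xt=yt$ for some $t\in S$. The elements $t$ witnessing this form a right ideal. By the preceding observation, $\approx$ is transitive and a witness can be found in any right ideal $uS$. It follows that $\approx$ is a congruence. We denote the quotient map by
\[
\pi\colon S\to Q:=S/{\approx}.
\]
The semigroup $Q$ is right-cancellative, and the image of $\mu$ shows that it is left-amenable. We shall use the following result.

\begin{theorem}[{Klawe \cite[Theorem 2.2]{klawe}}]\label{t:klawe}
A left-amenable semigroup $S$ satisfies {\rm (SFC)} if and only if $Q$ is left-cancellative.
\end{theorem}

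Call a finite set $A\subset S$ \emph{reduced} if $\pi$ is injective on $A$. Each right translate $At$ of a reduced set is reduced and has $|A|$ elements.

\begin{lemma}\label{l:reduce}
Let $S$ be a left-amenable semigroup.
\begin{enumerate}[\rm (i)]
\item Every finite set $A\subset S$ has a reduced right translate $At$, and then
\[
|At|=|\pi(A)|=\min_{u\in S}|Au|.
\]
\item If $K\subset S$ is finite and $E\subset Q$ is $(\pi(K),\eps)$-invariant, then there is a reduced $(K,\eps)$-invariant set $A\subset S$ such that $\pi(A)$ is a right translate of $E$.
\item $S$ has a left-F\o lner net consisting of reduced sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t$ be a common witness for all equivalent pairs of elements of $A$. If $a,b\in A$ and $at\approx bt$, then $a\approx b$, whence $at=bt$. So $At$ is reduced. For every $u\in S$ we have $|Au|\ge|\pi(A)\pi(u)|=|\pi(A)|$, with equality when $Au$ is reduced.

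(ii) Take a finite set $A_0$ with $\pi(A_0)=E$, and $t\in S$ such that $(A_0\cup KA_0)t$ is reduced. Put $A:=A_0t$ and $q:=\pi(t)$. As $\pi$ is injective on $A\cup KA$, inequality \eqref{e:translate} gives, for $k\in K$,
\[
|kA\setminus A|=|\pi(k)Eq\setminus Eq|\le\eps|E|=\eps|A|.
\]

(iii) This follows from (ii), because $Q$ has a left-F\o lner net.
\end{proof}

For finite subsets $F$ and $K$ of a semigroup, let $\core_K(F)$ be the set of those $x\in F$ such that, for every $k\in K$, one has $kx\in F$ and $kx\ne ky$ for all $y\in F\setminus\{x\}$. A similar set is used by Gray and Kambites \cite[Section 3]{GK}.

\begin{lemma}\label{l:core}
One has $|F\setminus\core_K(F)|\le2\sum_{k\in K}|F\setminus kF|$.
\end{lemma}

\begin{proof}
It suffices to treat $K=\{k\}$. Put $r:=|\core_K(F)|$ and $m:=|F\cap kF|$. Among the points of $F\cap kF$, exactly $r$ have a single $L_k$-preimage in $F$, and the others have at least two. Therefore $|F|\ge r+2(m-r)$, that is, $|F|-r\le2(|F|-m)$.
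\end{proof}

\begin{proposition}\label{p:AC}
A semigroup $S$ satisfies {\rm (AC)} if and only if, for every $s\in S$ and every left-F\o lner net $(F_i)_{i\in I}$,
\begin{equation}\label{e:AC-net}
\lim_i\ \min_{t\in S}\frac{|sF_it|}{|F_i|}=1.
\end{equation}
\end{proposition}

\begin{proof}
Condition (AC) implies \eqref{e:AC-net} because $|F_i\cup KF_i|/|F_i|\to1$ for each finite $K$.

Suppose now that (AC) fails for some $s$ and $\eps$. Fix a finite set $K$ and an integer $n\ge1$. Applying the failure to $K\cup K^2\cup\dots\cup K^n$, we obtain a finite set $A_0$ and $t\in S$ such that
\[
|A_0|-|sA_0t|>\eps|A_n|,\quad\text{where } A_{j+1}:=A_j\cup KA_j.
\]
In particular $|A_n|<|A_0|/\eps$. For some $0\le j<n$ we have
\[
|A_{j+1}\setminus A_j|\le|A_n|/n<|A_j|/(n\eps),
\]
so $A_j$ is $(K,1/(n\eps))$-invariant. The quantity $|A|-|sAt|$ does not decrease when $A$ is enlarged, whence $|A_j|-|sA_jt|>\eps|A_j|$. Letting $K$ and $n$ vary, we get a left-F\o lner net violating \eqref{e:AC-net}.
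\end{proof}

% SECTION 3
\section{Fillings by reduced sets}\label{s:fillings}

In the next statement, reducedness of the tiles replaces right cancellation, and the size of the core replaces left cancellation. The set being filled need not be reduced.

\begin{theorem}\label{t:filling}
Let $S$ be a semigroup satisfying {\rm (SFC)}. Let $0<\eps\le1/2$ and let $n$ be an integer with $(1-\eps)^n\le\eps$. Let $A_1,\dots,A_n$ be non-empty reduced sets such that $A_i$ is $(A_j,\eps^2)$-invariant whenever $j<i$, and put $K:=A_1\cup\dots\cup A_n$. Suppose that $F\subset S$ is a non-empty finite set with
\[
|F\setminus\core_K(F)|\le\eps^2|F|.
\]
Then there are subsets $C_1,\dots,C_m$ of $F$, each a right translate of some $A_j$, such that
\[
\sum_{l=1}^m|C_l|\le\frac{|F|}{1-\eps}\qquad\text{and}\qquad\Big|F\setminus\bigcup_{l=1}^mC_l\Big|\le5\eps|F|.
\]
\end{theorem}

\begin{proof}
Put $G:=\core_K(F)$. For $x\in G$, the set $A_jx$ lies in $F$ and has $|A_j|$ elements. We select tiles in stages $j=n,n-1,\dots,1$. During stage $j$, as long as there is some $x\in G$ such that at most $\eps|A_j|$ points of $A_jx$ are covered by the tiles already selected, we select such a set $A_jx$. Every tile $C$ covers at least $(1-\eps)|C|$ new points. Hence the process stops, and
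\begin{equation}\label{e:total}
\sum_l|C_l|\le\frac{|F|}{1-\eps}\le2|F|.
\end{equation}

Fix $j$, and let $U$ and $V$ be the sets covered before and after stage $j$. For $k\in A_j$ and $B\subset S$, write $\partial_kB:=\{x\in B:kx\notin B\}$. A tile $C$ from an earlier stage is reduced and, by \eqref{e:translate}, $(A_j,\eps^2)$-invariant. By Theorem \ref{t:klawe}, the map $L_k$ is injective on reduced sets. Thus $|\partial_kC|=|kC\setminus C|\le\eps^2|C|$. As $\partial_kU$ lies in the union of these sets $\partial_kC$, inequality \eqref{e:total} yields $|\partial_kU|\le2\eps^2|F|$.

Since $L_k$ is injective on $G$, at most $|U|$ points $x\in G$ satisfy $kx\in U$. They include all points of $(G\cap U)\setminus\partial_kU$, of which there are at least $|U|-3\eps^2|F|$. So at most $3\eps^2|F|$ points of $G\setminus U$ are sent into $U$. Using injectivity once more, we get
\[
|\{x\in G\setminus U:kx\in V\}|\le|V\setminus U|+3\eps^2|F|\quad\text{for all }k\in A_j.
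\]
On the other hand, when stage $j$ ends, each $x\in G$ satisfies $kx\in V$ for more than $\eps|A_j|$ elements $k\in A_j$. Averaging the last inequality over $k$ therefore gives
\[
\eps|G\setminus U|\le|V\setminus U|+3\eps^2|F|.
\]
As $|G\setminus U|\ge|F\setminus U|-\eps^2|F|$, we conclude that
\[
|F\setminus V|\le(1-\eps)|F\setminus U|+4\eps^2|F|.
\]
After $n$ stages, the uncovered proportion of $F$ is at most $(1-\eps)^n+4\eps\le5\eps$.
\end{proof}

% SECTION 4
\section{Oscillation in right-cancellative semigroups}\label{s:oscillation}

Throughout this section, $Q$ is a left-amenable semigroup that is right-cancellative but not left-cancellative. Our aim is Proposition \ref{p:oscillation}. For $s\in Q$, set
\[
d(s):=\sup_{y\in Q}|L_s^{-1}(y)|\in\{1,2,\dots\}\cup\{\infty\}.
\]
By assumption, $d(s)\ge2$ for some $s$. The argument depends on whether $d$ takes the value~$\infty$.

For a finitely supported function $\varphi\colon Q\to\R$ and $k\in Q$, put
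\[
\|\varphi\|:=\sum_x|\varphi(x)|,\qquad (k\varphi)(y):=\sum_{x:\,kx=y}\varphi(x).
\]
Note that $\|k\varphi\|\le\|\varphi\|$. By a theorem of Day \cite{day} (see also \cite{namioka}), for every finite $H\subset Q$ and every $\delta>0$, there is a finitely supported $\nu\ge0$ such that
\begin{equation}\label{e:day}
\|\nu\|=1\quad\text{and}\quad\|k\nu-\nu\|\le\delta\ \text{ for all }k\in H.
\end{equation}
Let $u_A$ denote the uniform probability on a non-empty finite set $A$. If $\varnothing\ne Z\subset H$, then right cancellation and \eqref{e:day} give
\begin{equation}\label{e:nuZ}
\nu_Z:=\frac1{|Z|}\sum_{z\in Z}z\nu=\sum_{x\in Q}\nu(x)\,u_{Zx}\qquad\text{and}\qquad\|\nu_Z-\nu\|\le\delta.
\end{equation}
We shall extract sets from $\nu$ by variants of Namioka's level-set argument \cite{namioka}.

\begin{lemma}\label{l:collapse}
Suppose that $d(s)=\infty$. For every finite $K\subset Q$ and every $\eps>0$, there is a $(K,\eps)$-invariant set $E$ with $|sE|\le\eps|E|$.
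\end{lemma}

\begin{proof}
Choose $\delta>0$ with $(|K|+2)\delta<\eps$, and a finite subset $Z$ of a fibre of $L_s$ with $|Z|\ge1/\delta$. Let $\nu$ satisfy \eqref{e:day} for $H=K\cup Z$. On finitely supported functions, consider the seminorm
\[
p(\varphi):=\sum_{y\in sQ}\ \max_{x:\,sx=y}|\varphi(x)|\le\|\varphi\|.
\]
Each set $Zx$ lies in one fibre of $L_s$, so $p(u_{Zx})=1/|Z|\le\delta$. By \eqref{e:nuZ}, we get $p(\nu)\le2\delta$.

For $\tau>0$, let $E_\tau:=\{x:\nu(x)>\tau\}$. Then $\int_0^\infty|E_\tau|\,d\tau=1$ and $\int_0^\infty|sE_\tau|\,d\tau=p(\nu)$. If $y\in kE_\tau\setminus E_\tau$, then $\nu(y)\le\tau<(k\nu)(y)$. Hence $\int_0^\infty|kE_\tau\setminus E_\tau|\,d\tau\le\delta$ for $k\in K$. By the choice of $\delta$, some $\tau$ satisfies
\[
|sE_\tau|+\sum_{k\in K}|kE_\tau\setminus E_\tau|<\eps|E_\tau|,
\]
and we take $E:=E_\tau$.
\end{proof}

\begin{lemma}\label{l:mult}
If $d$ is everywhere finite, then $d(st)=d(s)d(t)$ for all $s,t\in Q$.
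\end{lemma}

\begin{proof}
Since $L_{st}=L_s\circ L_t$, we have $d(st)\le d(s)d(t)$. For the converse, let $Z$ be a fibre of $L_s$ with $d(s)$ elements, and let $Y=L_t^{-1}(q)$ have $d(t)$ elements. The sets $L_z^{-1}(qQ)$, $z\in Z$, have invariant measure $1$, so they share a point $x$. Write $zx=qv_z$ with $v_z\in Q$. Then $tYv_z=\{zx\}$. By right cancellation, the sets $Yv_z$, $z\in Z$, are pairwise disjoint and have $d(t)$ elements each. The map $L_{st}$ sends all of them onto the singleton $sZx$.
\end{proof}

When $d$ is everywhere finite, we define, for finite $A\subset Q$,
\[
\omega(A):=\max_{r>0}|\{x\in A:r\le d(x)<4r\}|.
\]
This map is subadditive and equals $1$ on singletons. It is right-invariant by Lemma \ref{l:mult}.

\begin{lemma}\label{l:window}
Suppose that $d$ is everywhere finite. For every finite $K\subset Q$ and every $\eps>0$, there are $(K,\eps)$-invariant sets $E$ and $F$ with $\omega(E)\ge|E|/2$ and $\omega(F)\le\eps|F|$.
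\end{lemma}

\begin{proof}
For $k\in K$, let $Z_k$ be a fibre of $L_k$ with $d(k)$ elements. Choose $\delta>0$ with $6|K|\delta<\eps$, and let $\nu$ satisfy \eqref{e:day} for $H=K\cup\bigcup_kZ_k$.

Fix $k\in K$ and put $Z:=Z_k$. Every set $Zy$ has $d(k)$ elements and lies in a fibre of $L_k$, so it is an entire fibre. Thus $\varphi=u_{Zy}$ satisfies $\varphi(x)=(k\varphi)(kx)/d(k)$ for all $x\in Q$. By linearity, the same holds for $\varphi=\nu_Z$. As $L_k$ is at most $d(k)$-to-one, it follows that
\begin{equation}\label{e:conformal}
\sum_{x\in Q}\Big|\nu(x)-\frac{\nu(kx)}{d(k)}\Big|\le\|\nu-\nu_Z\|+\|k\nu_Z-\nu\|\le3\delta.
\end{equation}

For $\tau,r>0$, consider the finite sets
\[
E_{\tau,r}:=\Big\{x:\frac{\nu(x)}{d(x)}>\tau,\ d(x)\ge r\Big\},\qquad E'_{\tau,r}:=\{x\in E_{\tau,r}:d(x)\ge4r\}.
\]
Given $x$, the pairs $(\tau,r)$ with $x\in E_{\tau,r}$ form a rectangle of area $\nu(x)$. Those with $x\in E'_{\tau,r}$ form a rectangle of area $\nu(x)/4$. Since $d(kx)=d(k)d(x)\ge d(x)$, the conditions $x\in E_{\tau,r}$ and $kx\notin E_{\tau,r}$ force
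\[
r\le d(x)\quad\text{and}\quad\frac{\nu(kx)}{d(k)d(x)}\le\tau<\frac{\nu(x)}{d(x)}.
\]
This region has area at most $|\nu(x)-\nu(kx)/d(k)|$. Summing over $x$ and using \eqref{e:conformal}, we obtain
\[
\iint\Big(2|E'_{\tau,r}|+\frac1\eps\sum_{k\in K}|kE_{\tau,r}\setminus E_{\tau,r}|\Big)\,d\tau\,dr\le\frac12+\frac{3|K|\delta}{\eps}<1=\iint|E_{\tau,r}|\,d\tau\,dr.
\]
So for some $(\tau,r)$ the left integrand is smaller than the right one. The set $E:=E_{\tau,r}$ is then $(K,\eps)$-invariant, and $\omega(E)\ge|E\setminus E'_{\tau,r}|\ge|E|/2$.

To construct $F$, note that $d$ is unbounded, being multiplicative and not identically $1$. Take $v\in Q$ with $d(v)\ge4\max_{x\in E}d(x)$ and an integer $n\ge1/\eps$. If $x\in Ev^i$ and $y\in Ev^j$ with $i<j$, then $d(y)\ge4d(x)$. Hence the union $F:=Ev\cup\dots\cup Ev^n$ is disjoint, it is $(K,\eps)$-invariant by \eqref{e:translate}, and $\omega(F)\le|E|\le\eps|F|$.
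\end{proof}

\begin{proposition}\label{p:oscillation}
There is a right-invariant admissible map $g\colon\PP_{fin}(Q)\to\R$ with the following property. For every finite $K\subset Q$ and every $\eps>0$, there are $(K,\eps)$-invariant sets $E$ and $F$ with $g(E)\ge|E|/2$ and $g(F)\le\eps|F|$.
\end{proposition}

\begin{proof}
If $d$ is everywhere finite, take $g=\omega$ and apply Lemma \ref{l:window}. Otherwise fix $s$ with $d(s)=\infty$ and define
\[
g(A):=\begin{cases}|A|&\text{if }A\cap sA=\varnothing,\\0&\text{otherwise.}\end{cases}
\]
If $g(A\cup B)\ne0$, then $g(A)=|A|$ and $g(B)=|B|$, so $g$ is subadditive. It is at most $1$ on singletons, and it is right-invariant because $At\cap sAt=(A\cap sA)t$.

Let $\delta:=\min(\eps/4,1/2)$. By Lemma \ref{l:collapse}, there is a $(K,\delta)$-invariant set $D$ with $|sD|\le\delta|D|$. Put $E:=D\setminus sD$ and $F:=D\cup sD$. Both sets have at least $|D|/2$ elements, and
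\[
kE\setminus E\subset(kD\setminus D)\cup sD,\qquad kF\setminus F\subset(kD\setminus D)\cup ksD.
\]
Therefore both are $(K,\eps)$-invariant. Finally, $sE\subset sD$ does not meet $E$, while $sD\subset F\cap sF$. Thus $g(E)=|E|$ and $g(F)=0$.
\end{proof}

% SECTION 5
\section{Proofs of the main results}\label{s:proofs}

Let $h$ be admissible. Condition (H1) with $A=B$ shows that $h\ge0$. By (H1) and (H3), we have $h(A)\le M|A|$ for non-empty $A$. Note also that, by Lemma \ref{l:reduce}.(i), condition \eqref{e:good} means that $|\pi(F_i)|/|F_i|\to1$.

\begin{proof}[Proof of Theorem \ref{t:sfc}]
Define
\[
\lambda(h):=\sup_{K,\eps}\ \inf\Big\{\frac{h(A)}{|A|}:A\text{ is reduced and $(K,\eps)$-invariant}\Big\}.
\]
By Lemma \ref{l:reduce}.(iii), each infimum is over a non-empty set, so $0\le\lambda(h)\le M$.

(i) Fix $\eps$ and $n$ as in Theorem \ref{t:filling}. By the definition of $\lambda(h)$, we can successively choose $A_1,\dots,A_n$ as in that theorem with the further property that $h(A_j)\le(\lambda(h)+\eps)|A_j|$. Let $(F_i)$ be a strong left-F\o lner net. By Lemma \ref{l:core}, Theorem \ref{t:filling} applies to $F=F_i$ for all large $i$. Each tile $C=A_jx$ has $|A_j|$ elements, so (H2) gives $h(C)\le(\lambda(h)+\eps)|C|$. The set $F_i$ is the union of the tiles and of at most $5\eps|F_i|$ singletons. Hence
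\[
\frac{h(F_i)}{|F_i|}\le\frac{\lambda(h)+\eps}{1-\eps}+5M\eps
\]
for all large $i$. Letting $\eps\to0$ proves (i).

(ii) Let $(F_i)$ be a left-F\o lner net satisfying \eqref{e:good}. Such nets exist by Lemma \ref{l:reduce}.(iii). By Theorem \ref{t:klawe}, we have $|sF_i|\ge|\pi(s)\pi(F_i)|=|\pi(F_i)|$ for all $s\in S$. So the net is strong by \eqref{e:identity}.

Choose $t_i$ such that $F_it_i$ is reduced. Then $|F_it_i|/|F_i|\to1$, and \eqref{e:translate} shows that $(F_it_i)$ is a left-F\o lner net. By (H2) and the definition of $\lambda(h)$,
\[
\liminf_i\frac{h(F_i)}{|F_i|}\ge\liminf_i\frac{h(F_it_i)}{|F_it_i|}\ge\lambda(h).
\]
Together with (i), this proves convergence to $\lambda(h)$.

For the converse, consider the admissible map $h_0(A):=|\pi(A)|$. We have $\lambda(h_0)=1$, and the convergence $h_0(F_i)/|F_i|\to1$ is exactly \eqref{e:good}.

(iii) If $K$ is as in (U), then $\core_K(F)$ is reduced for every finite $F$. By Lemma \ref{l:core}, every strong left-F\o lner net then satisfies \eqref{e:good}.

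Suppose that (U) fails, and let $(A_i)$ be a left-F\o lner net of reduced sets. For each $i$, there are $x_i\approx y_i$ such that $ax_i\ne ay_i$ for all $a\in A_i$. The sets $A_ix_i$ and $A_iy_i$ are disjoint. Indeed, if $ax_i=by_i$ with $a,b\in A_i$, then $\pi(a)=\pi(b)$ by right cancellation in $Q$, so $a=b$, contrary to the choice of $x_i$ and $y_i$. The nets $(A_ix_i)$ and $(A_iy_i)$ are left-F\o lner nets of reduced sets, hence strong by (ii). Therefore the sets $F_i:=A_ix_i\cup A_iy_i$ also form a strong left-F\o lner net. As $|\pi(F_i)|=|F_i|/2$, it violates \eqref{e:good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(a)$\Rightarrow$(b). We first show that $Q$ is left-cancellative. If it is not, let $g$ be given by Proposition \ref{p:oscillation}. The map $h(A):=g(\pi(A))$ is admissible on $S$. As $g$ is right-invariant, the set $A$ obtained from $E$ in Lemma \ref{l:reduce}.(ii) satisfies $h(A)/|A|=g(E)/|E|$. We thus get one left-F\o lner net of $S$ along which the averages of $h$ are at least $1/2$, and another along which they tend to $0$. This contradicts (a).

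Next, the averages of $h_0(A)=|\pi(A)|$ equal $1$ along a left-F\o lner net of reduced sets. By (a), they tend to $1$ along every left-F\o lner net $(F_i)$. Since $Q$ is cancellative, $|sF_it|\ge|\pi(F_i)|$ for all $s,t\in S$. So \eqref{e:AC-net} holds, and Proposition \ref{p:AC} gives (b).

(b)$\Rightarrow$(c). By Proposition \ref{p:AC}, every left-F\o lner net satisfies \eqref{e:AC-net}. Since $|sF_it|\le|sF_i|$, it is strong by \eqref{e:identity}. In particular, $S$ satisfies (SFC). Since $|sF_it|\le|F_it|$, every left-F\o lner net also satisfies \eqref{e:good}. Theorem \ref{t:sfc}.(iii) now gives (U).

(c)$\Rightarrow$(a). Left-F\o lner nets exist and are strong, so $S$ satisfies (SFC). We conclude by parts (iii) and (ii) of Theorem \ref{t:sfc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:one-sided}]
Cancellative semigroups satisfy (AC). Conversely, assume condition (c) of Theorem \ref{t:main}. If $S$ is left-cancellative, then (U) shows that $xt=yt$ implies $x=y$. If $S$ is right-cancellative, then $S=Q$, and $S$ is left-cancellative by Theorem \ref{t:klawe}.
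\end{proof}

\begin{proof}[Proof of Corollary \ref{c:comm}]
By R\'edei's theorem \cite{redei}, every congruence on a finitely generated commutative semigroup is finitely generated. Let $k$ be a common witness for finitely many pairs generating $\approx$. The relation $kx=ky$ is a congruence containing these pairs, so it contains $\approx$. Thus (U) holds with $K=\{k\}$, and Theorem \ref{t:sfc} applies.
\end{proof}

% SECTION 6
\section{Applications to dynamical systems}\label{s:dynamics}

Let $S$ act on a compact space $X$ by continuous maps $T_s$. Given an open cover $\UU$ of $X$ and a finite set $A\subset S$, let $h_\UU(A)$ be the logarithm of the least cardinality of a subcover of $\bigvee_{s\in A}T_s^{-1}(\UU)$. The \emph{topological entropy} along a left-F\o lner net $\FF=(F_i)_{i\in I}$ is
\[
\ent_\FF(X):=\sup_\UU\ \limsup_i\frac{h_\UU(F_i)}{|F_i|}.
\]
It is shown in \cite[Section 5]{CCK} that $h_\UU$ is admissible for an arbitrary semigroup, as are the analogous maps defining mean topological dimension and measure-theoretic entropy. By Theorem \ref{t:sfc}, all three invariants therefore have a canonical value for every semigroup with (SFC), and in particular for every commutative semigroup. This value is attained along each left-F\o lner net satisfying \eqref{e:good}, and it is the maximum over all strong left-F\o lner nets.

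The maps $h_\UU$ are much more special than general admissible maps. For instance, they are non-decreasing, unlike the map $g$ used above when $d(s)=\infty$. For countable semigroups, they still suffice to detect (AC).

\begin{theorem}\label{t:entropy}
Let $S$ be a countable left-amenable semigroup. Then $S$ is asymptotically cancellative if and only if, for every continuous action of $S$ on a compact metrizable space $X$, the entropy $\ent_\FF(X)$ is the same for all left-F\o lner nets $\FF$.
\end{theorem}

\begin{proof}
If $S$ satisfies (AC), the independence follows from Theorem \ref{t:main}. Assume that (AC) fails. We shall build a subshift whose entropy depends on the net.

Let $\Gamma\subset Q\times Q$ be a relation such that $(x,y)\in\Gamma\Leftrightarrow(xt,yt)\in\Gamma$ for all $x,y,t\in Q$. Call $\xi\subset Q$ \emph{independent} if $(\xi\times\xi)\cap\Gamma=\varnothing$. For finite $E\subset Q$, let $g_\Gamma(E)$ be the logarithm of the number of independent subsets of $E$. The map $g_\Gamma$ is right-invariant.

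Adjoin a new identity $1$ to $Q$ to get a monoid $Q^1$. The sets $\xi\subset Q^1$ such that $\xi\cap Q$ is independent form a closed subspace $X_\Gamma$ of $\{0,1\}^{Q^1}$. The semigroup $S$ acts on it by $T_s(\xi):=\{y\in Q^1:y\pi(s)\in\xi\}$. If $\UU_0$ is the partition of $X_\Gamma$ by the coordinate at $1$, then $h_{\UU_0}(F)=g_\Gamma(\pi(F))$. Any open cover $\UU$ is refined by the partition by the coordinates in $\{1\}\cup\pi(K)$, for some finite $K\subset S$. This gives $h_\UU(F)\le g_\Gamma(\pi(F))+|KF\setminus F|\log2$. Therefore
\begin{equation}\label{e:entropy}
\ent_\FF(X_\Gamma)=\limsup_i\frac{g_\Gamma(\pi(F_i))}{|F_i|}.
\end{equation}

\smallskip\noindent
\textbf{Case 1: $Q$ is cancellative.} Take $\Gamma=\varnothing$, so that $g_\Gamma(E)=|E|\log2$. Along a left-F\o lner net of reduced sets, the entropy is $\log2$. By Theorems \ref{t:main} and \ref{t:sfc}.(ii), some left-F\o lner net violates \eqref{e:good}. Along a suitable subnet of it, the entropy is less than $\log2$.

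\smallskip\noindent
\textbf{Case 2: $Q$ is not cancellative and $d$ is everywhere finite.} Take $\Gamma=\{(x,y):d(y)\ge4d(x)\}$. A non-empty set $\xi$ is independent exactly when $d<4\min_\xi d$ on $\xi$. Hence, for non-empty finite $E$,
\[
\omega(E)\log2\le g_\Gamma(E)\le\omega(E)\log2+\log|E|.
\]
The sets $F$ of Lemma \ref{l:window} have at least $1/\eps$ elements, since $\omega(F)\ge1$. Lifting the sets of that lemma by Lemma \ref{l:reduce}.(ii) and using \eqref{e:entropy}, we get one net with entropy at least $\frac12\log2$ and another with entropy $0$.

\smallskip\noindent
\textbf{Case 3: $d(s)=\infty$ for some $s\in Q$.} We first observe that
\begin{equation}\label{e:avoid}
\text{for all finite $F,Z\subset Q$, there is $v\in Q$ with $Fv\cap Z=\varnothing$.}
\end{equation}
Indeed, an invariant measure $\mu$ on $Q$ satisfies $\mu(\{tz\})\ge\mu(\{z\})$, and the infinitely many points $tz$, $t\in Q$, are distinct. So finite sets are null, and hence so is $\bigcup_{f\in F}L_f^{-1}(Z)$.

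Let $K_1\subset K_2\subset\cdots$ be finite sets with union $Q$. We construct inductively finite sets $W_n\subset Qs$ and $(K_n,1/n)$-invariant sets $A_n,B_n\subset Q$ such that:
\begin{enumerate}[\rm (1)]
\item all but at most $|A_n|/n$ points of $A_n$ are partitioned into two-element sets of the form $\{x,wx\}$ with $w\in W_n$;
\item $W_nB_m\cap B_m=\varnothing$ for all $m<n$;
\item $|(W_1\cup\dots\cup W_n)B_n|\le|B_n|/n$.
\end{enumerate}

At step $n$, let $\Lambda$ be the set of $w\in Q$ such that $wB_m$ meets $B_m$ for some $m<n$. It is finite by right cancellation. Choose a $(K_n,1/n)$-invariant set $F$ and then, by Lemma \ref{l:collapse}, a $(K_n,1/n)$-invariant set $E$ with $|F||sE|\le|E|/n$. For $q\in sE$, put
\[
\Phi_q:=E\cap L_s^{-1}(q),\qquad m_q:=\lfloor|\Phi_q|/|F|\rfloor.
\]
Pick elements $v_{q,j}$, for $q\in sE$ and $1\le j\le m_q$, one after another, so that the sets $Fv_{q,j}q$ are disjoint from each other and from $E$, and the sets $Fv_{q,j}s$ are disjoint from $\Lambda$. By right cancellation, each choice only requires $Fv_{q,j}$ to avoid a finite set, so \eqref{e:avoid} makes it possible. Set
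\[
A_n:=E\cup\bigcup_{q,j}Fv_{q,j}q,\qquad W_n:=\bigcup_{q,j}Fv_{q,j}s.
\]
Then $A_n$ is a disjoint union of $(K_n,1/n)$-invariant sets, and (2) holds. For each $q$, match the $m_q|F|$ points of $\bigcup_jFv_{q,j}q$ with distinct points of $\Phi_q$. These pairs have the form required in (1), because $fv_{q,j}q=(fv_{q,j}s)x$ for all $x\in\Phi_q$. At most $|F||sE|\le|A_n|/n$ points remain unmatched, so (1) holds. Finally, $|wB|\le|sB|$ for every $w\in Qs$ and every finite $B$. Lemma \ref{l:collapse} therefore provides a set $B_n$ satisfying (3).

Now let $W:=\bigcup_nW_n$ and $\Gamma:=\{(x,wx):x\in Q,\ w\in W\}$. By (2) and (3), the independent set $B_n\setminus WB_n$ has at least $(1-1/n)|B_n|$ elements. An independent set has at most three possible traces on each pair in (1). Thus
\[
\frac{g_\Gamma(B_n)}{|B_n|}\ge\Big(1-\frac1n\Big)\log2,\qquad\frac{g_\Gamma(A_n)}{|A_n|}\le\frac{\log3}2+\frac{\log2}n.
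\]
Lift both sequences to $S$ by Lemma \ref{l:reduce}.(ii). By \eqref{e:entropy}, the entropy of $X_\Gamma$ is $\log2$ along the first, and at most $\frac12\log3<\log2$ along the second.
\end{proof}

In particular, for countable $S$, Theorem \ref{t:main} remains true if the Fekete property is required only for non-decreasing admissible maps. Apart from the metrizability of $X_\Gamma$, countability was used only in Case~3. We do not know whether this non-decreasing version holds for all uncountable left-amenable semigroups.

\end{document}
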